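\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\numberwithin{equation}{section}

\def\CG{{\mathfrak C}}
\def\mG{{\mathfrak m}}
\def\CC{{\mathcal C}}
\def\HC{{\mathcal H}}
\def\OC{{\mathcal O}}
\def\ab{{\mathbf a}}
\def\ph{\varphi}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\hypothesis}[1]{\begin{center}\fbox{\begin{minipage}{0.85\textwidth}
{\bf Hypothesis.} {\it #1}\end{minipage}}\end{center}\medskip}

\begin{document}

\title[Involutions and cells: a short proof]{Involutions and Kazhdan--Lusztig cells:\\ a short proof of a theorem of Bonnaf\'e and Geck}
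\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Geck compared the intersections of a conjugacy class of involutions with the left cells inside one two-sided cell of a finite Coxeter group. We give a short proof of their theorem, which uses no special characters and no description of the left cell representations. It also shows that the number of classes of involutions meeting a two-sided cell is at most the size of its family. So the involutions in a smooth cell are conjugate for all parameters, without assuming Lusztig's conjectures.
\end{abstract}

\maketitle

Fix a finite Coxeter system $(W,S)$, a totally ordered abelian group $\Gamma$ and a weight function $\ph:S\to\Gamma_{>0}$; thus $\ph$ agrees on conjugate generators. Kazhdan--Lusztig theory \cite{KL}, \cite{Lu03} divides $W$ into left, right and two-sided cells, and attaches to each two-sided cell $\CG$ a set $\Irr_\CG(W)$ of irreducible characters. The cell $\CG$ is called \emph{smooth} if this set is a singleton. By an \emph{involution} we mean any $w\in W$ with $w^2=1$. For $X\subseteq W$, write $\CC_2(X)$ for the union of the conjugacy classes of involutions which meet $X$.

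In a symmetric group, two involutions lying in the same two-sided cell are conjugate; this goes back to M.-P.~Sch\"utzenberger \cite{Sch}. C.~Bonnaf\'e and M.~Geck \cite{BG} conjectured that, in general, $\CC_2(C)$ depends only on the two-sided cell containing the left cell $C$. The purpose of this note is to give a simpler proof of their main result, in the following form.

\begin{maintheo}
Let $C$ and $C'$ be left cells contained in the same two-sided cell $\CG$ of the finite Coxeter group $W$.
\begin{itemize}
\item[(a)] If $\ph$ is constant, then $\CC_2(C)=\CC_2(C')$.
\item[(b)] If $\CG$ is smooth, then any two involutions in $\CG$ are conjugate. If, in addition, Lusztig's Conjectures {\rm P1--P15} \cite[14.2]{Lu03} hold for $(W,S,\ph)$, then $\CC_2(C)=\CC_2(C')$ is a single conjugacy class.
\item[(c)] If $\ph$ is constant and $W$ has type $B_n$ or $D_n$, then $|\CC\cap C|=|\CC\cap C'|$ for every conjugacy class of involutions $\CC$.
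\end{itemize}
\end{maintheo}

This is slightly stronger than the statement in \cite{BG}, where P1--P15 are assumed for the whole of (b).

The proof in \cite{BG}, the only earlier one known to us, rests on an identity between leading coefficients of character values. Each part then needs further input, much of it obtained case by case. For (b), every irreducible character must occur exactly once in some left cell. For (a), one needs the special characters and the signs of their leading coefficients. For (c), one needs in addition that left cells of classical type are multiplicity-free and that the leading coefficients lie in $\{0,\pm1\}$. None of this is used here.

We keep the starting point of \cite{BG}: the sum of the standard basis elements over a class of involutions is central in the Hecke algebra. Its three-line proof is recalled in Section~\ref{sec:hecke}. Part (b) follows by an orthogonal projection; see Corollary~\ref{coro:b}. For constant $\ph$, we take leading terms and obtain an equality between a sum of positive integers indexed by $\CC\cap C$ and one indexed by $\CC\cap C'$. This is already (a); see Corollary~\ref{coro:a}. Here we rely only on the standard properties of Lusztig's ring $J$. Finally, an eigenvalue estimate shows that in classical types all these integers equal $1$, which is (c); see Corollary~\ref{coro:c}. The one fact specific to types $B_n$ and $D_n$ that we use is that Lusztig's number $f_\chi$ is constant on each $\Irr_\CG(W)$.

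Bonnaf\'e and Geck go on to apply (c) to a conjecture of R.~E.~Kottwitz \cite{Ko}, whose proof was completed in \cite{Ge15} and \cite{GH}. We neither use nor reprove that conjecture.

\section{Hecke algebras and class sums}\label{sec:hecke}

Let $A=\bigoplus_{\gamma\in\Gamma}\mathbb R v^\gamma$ be the group algebra of $\Gamma$, and $K$ its field of fractions. The degree function of $A$ extends to $K$ by $\deg(a/b)=\deg a-\deg b$. The elements of $K$ of degree $\leqslant0$ form a local ring $\OC$, whose maximal ideal $\mG$ consists of the elements of degree $<0$. Put $A_{<0}=A\cap\mG$.

The Hecke algebra $\HC$ has an $A$-basis $(T_w)_{w\in W}$ and is generated by the $T_s$, $s\in S$. With $\xi_s=v^{\ph(s)}-v^{-\ph(s)}$, we have
\begin{equation}\label{eq:mult}
T_sT_w=T_{sw}+\delta_{sw<w}\,\xi_sT_w,\qquad
T_wT_s=T_{ws}+\delta_{ws<w}\,\xi_sT_w .
\end{equation}
Here $<$ is the Bruhat order, and $\delta_P$ is $1$ or $0$ according as $P$ holds or not. The Kazhdan--Lusztig basis $(c_w)_{w\in W}$ satisfies
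\begin{equation}\label{eq:KL}
c_w\in T_w+\sum_{y<w}A_{<0}T_y,\qquad\text{hence}\qquad
T_w\in c_w+\sum_{y<w}A_{<0}c_y;
\end{equation}
see \cite[5.2]{Lu03}. Write $c_xc_y=\sum_zh_{x,y,z}c_z$. The preorder $\leqslant_L$ is generated by the relations $z\leqslant_Ly$ for $h_{x,y,z}\neq0$. We put $x\leqslant_Ry$ if $x^{-1}\leqslant_Ly^{-1}$, and $\leqslant_{LR}$ is generated by $\leqslant_L$ and $\leqslant_R$. The cells are the classes of the associated equivalence relations $\sim_L$, $\sim_R$, $\sim_{LR}$.

The algebra $K\HC=K\otimes_A\HC$ is split semisimple, and its simple modules correspond to $\Irr(W)$; see \cite[9.3.5]{GP}. A left cell $C$ gives a subquotient of the left module $K\HC$, with basis the images of the $c_w$, $w\in C$. Following \cite[21.1]{Lu03}, we twist this module by the automorphism $T_s\mapsto-T_s^{-1}$ and write $[C]$ for the corresponding character of $W$. Then $\Irr_\CG(W)$ is the set of irreducible constituents of the $[C]$ with $C\subseteq\CG$.

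\begin{lem}[{\cite[Lemma 1.2]{BG}}]\label{lem:central}
For every conjugacy class of involutions $\CC$, the element $T_\CC=\sum_{w\in\CC}T_w$ is central in $\HC$.
\end{lem}

\begin{proof}
Let $s\in S$. For $w\in\CC$, the elements $sw$ and $ws=(sw)^{-1}$ have the same length, so \eqref{eq:mult} gives $T_sT_w-T_wT_s=T_{sw}-T_{ws}$. The sum of the right hand sides over $\CC$ vanishes because $s\CC=\CC s$.
\end{proof}

For classes of reflections, this lemma is attributed in \cite{BG} to L.~Iancu.

\section{Smooth cells}\label{sec:smooth}

In this section $\ph$ is arbitrary and no conjecture is assumed. A \emph{trace} on an algebra is a linear form which vanishes on all commutators $gh-hg$.

\begin{prop}\label{prop:bound}
A two-sided cell $\CG$ meets at most $|\Irr_\CG(W)|$ conjugacy classes of involutions.
\end{prop}

\begin{proof}
Give $K\HC$ the symmetric bilinear form with $(T_x,T_y)=\delta_{x=y}$. By \eqref{eq:mult}, left and right multiplication by $T_s$ are self-adjoint. So the orthogonal of a two-sided ideal is a two-sided ideal. Moreover, for a class of involutions $\CC$, Lemma~\ref{lem:central} gives $(T_\CC,T_sh)=(T_\CC,hT_s)$ for all $s\in S$ and $h\in K\HC$. Hence $\tau_\CC:h\mapsto(T_\CC,h)$ is a trace.

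Let $Y$ be the set of elements strictly below $\CG$ for $\leqslant_{LR}$. The $c_y$ with $y\in Y$ span a two-sided ideal $I'$ of $K\HC$, and those with $y\in Y\cup\CG$ span a two-sided ideal $I$. Let $B$ be the two-sided ideal $I\cap I'^{\perp}$.

By \eqref{eq:KL}, we have $(c_x,c_y)\in\delta_{x=y}+\mG$. So the matrix $G=\bigl((c_x,c_y)\bigr)_{x,y\in Y}$ is invertible over $\OC$, and $I=I'\oplus B$. The projection of $c_w$ on $B$, for $w\in\CG$, is
\[
b_w=c_w-\sum_{y\in Y}\beta_yc_y,\qquad\text{where}\qquad
(\beta_y)_{y\in Y}=G^{-1}\bigl((c_x,c_w)\bigr)_{x\in Y}.
\]
All $\beta_y$ lie in $\mG$. Thus $b_w\in T_w+\sum_{y\in W}\mG T_y$, and
\[
\tau_\CC(b_w)\equiv\delta_{w\in\CC}\pmod{\mG}.
\]
Suppose that $\CC_1,\dots,\CC_k$ are distinct classes of involutions, and that $w_i\in\CC_i\cap\CG$ for each $i$. The matrix $\bigl(\tau_{\CC_i}(b_{w_j})\bigr)$ is congruent to the identity modulo $\mG$. So the $\tau_{\CC_i}$ restrict to $k$ linearly independent traces on $B$.

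On the other hand, $B$ is a product of matrix algebras over $K$, one for each simple module occurring in $B\cong I/I'$. Now $I/I'$ is filtered by the untwisted modules of the left cells in $\CG$, so there are $|\Irr_\CG(W)|$ factors. The traces on a matrix algebra form a space of dimension one. Therefore $k\leqslant|\Irr_\CG(W)|$.
\end{proof}

\begin{coro}\label{coro:b}
Part {\rm(b)} of the Theorem holds.
\end{coro}

\begin{proof}
The first assertion is the case $|\Irr_\CG(W)|=1$ of Proposition~\ref{prop:bound}. For the second, it remains to note that every left cell contains an involution, by P6 and P13.
\end{proof}

\begin{rema}
For $\Gamma=\mathbb Z$, every left cell contains an involution by \cite[Theorem~1.1]{Ge12}, so all of (b) is then unconditional. The elements $b_w$ are analogues of the projected canonical bases studied by J.~Blasiak \cite{Bl} in type $A$.
\end{rema}

\section{Equal parameters: a counting identity}\label{sec:equal}

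\hypothesis{In Sections~\ref{sec:equal} and~\ref{sec:classical} the function $\ph$ is constant. Renaming $v^{\ph(s)}$ as $v$ does not change the cells, so we take $\Gamma=\mathbb Z$ and $\ph=1$.}

Put $\ab(z)=\max_{x,y}\deg h_{x,y,z}$, and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\ab(z)}$ in $h_{x,y,z}$. Lusztig's ring $J$, taken over $\mathbb C$, has a basis $(t_w)_{w\in W}$ and the product $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$. Under our hypothesis, the $h_{x,y,z}$ have non-negative integer coefficients \cite{EW} and P1--P15 hold \cite[Chap.~15]{Lu03}. We need the following standard consequences; see \cite[13.9, 14.2, 18.3, 20.1]{Lu03}.

\begin{itemize}
\item[(J1)] The algebra $J$ is associative, the $\gamma_{x,y,z}$ are non-negative integers, and the linear map $\flat:t_w\mapsto t_{w^{-1}}$ is an anti-automorphism.
\item[(J2)] If $t_z$ occurs in $t_xt_y$, then $x\sim_Ly^{-1}$ and $z^{-1}\sim_Lx^{-1}$ (P8).
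\item[(J3)] Each left cell $C$ contains a unique distinguished involution $d_C$, and $t_{d_C}$ occurs in $t_{x^{-1}}t_x$ for every $x\in C$ (P6, P13). The $t_{d_C}$ are orthogonal idempotents with sum $1$.
\item[(J4)] The relation $\sim_{LR}$ is generated by $\sim_L$ and $\sim_R$ (P4, P9, P10), and $x\sim_{LR}x^{-1}$ for all $x$ (P14).
\end{itemize}

Call two left cells $C,C'$ \emph{adjacent} if $C^{-1}\cap C'\neq\varnothing$; this relation is symmetric. If $x\sim_Ry$, then the left cell containing $x^{-1}$ and $y^{-1}$ is adjacent both to that of $x$ and to that of $y$. By (J4), any two left cells in $\CG$ are therefore joined by a chain of adjacent left cells in $\CG$. \emph{So it suffices to prove {\rm(a)} and {\rm(c)} for adjacent cells.}

For $w,x\in W$, let $m(w,x)=\sum_z\gamma_{w,x,z}$ be the sum of the coefficients of $t_wt_x$. The next lemma is well known.

\begin{lem}\label{lem:nonzero}
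We have $m(w,x)\geqslant1$ if $w\sim_Lx^{-1}$, and $m(w,x)=0$ otherwise.
\end{lem}

\begin{proof}
The second case is (J2). If $w$ and $x^{-1}$ lie in the left cell $C$, then the idempotent $t_{d_C}$ occurs in both $t_{w^{-1}}t_w$ and $t_xt_{x^{-1}}$. Since all structure constants are non-negative, it occurs in $t_{w^{-1}}t_wt_xt_{x^{-1}}$. Hence $t_wt_x\neq0$.
\end{proof}

\begin{prop}\label{prop:identity}
Let $\CC$ be a conjugacy class of involutions. Then $t_\CC=\sum_{w\in\CC}t_w$ is central in $J$. If $C,C'$ are left cells and $x\in C^{-1}\cap C'$, then
\begin{equation}\label{eq:identity}
\sum_{w\in\CC\cap C}m(w,x)=\sum_{w\in\CC\cap C'}m(w,x^{-1}),
\end{equation}
and every term on either side is a positive integer.
\end{prop}

\begin{proof}
By \eqref{eq:KL}, we can write $T_\CC=\sum_{w\in\CC}c_w+\sum_{y\in W}q_yc_y$ with $q_y\in A_{<0}$. For any $x,z\in W$, the coefficient of $c_z$ in the equation $T_\CC c_x=c_xT_\CC$ gives
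\[
\sum_{w\in\CC}h_{w,x,z}+\sum_yq_yh_{y,x,z}=\sum_{w\in\CC}h_{x,w,z}+\sum_yq_yh_{x,y,z}.
\]
Both sums over $y$ have degree $<\ab(z)$. Taking the coefficient of $v^{\ab(z)}$, we get $\sum_{w\in\CC}\gamma_{w,x,z^{-1}}=\sum_{w\in\CC}\gamma_{x,w,z^{-1}}$. This says that $t_\CC t_x=t_xt_\CC$.

As $t_\CC^\flat=t_\CC$, it follows that $t_\CC t_x=(t_\CC t_{x^{-1}})^\flat$. So $t_\CC t_x$ and $t_\CC t_{x^{-1}}$ have the same sum of coefficients, that is, $\sum_{w\in\CC}m(w,x)=\sum_{w\in\CC}m(w,x^{-1})$. Now apply Lemma~\ref{lem:nonzero}.
\end{proof}

A similar passage to leading terms is made, after applying a character, in the proof of \cite[Lemma~3.1]{BG}. By staying in $J$ we keep the positivity of the structure constants available.

\begin{coro}\label{coro:a}
Part {\rm(a)} of the Theorem holds.
\end{coro}

\begin{proof}
For adjacent $C,C'$, one of the sums in \eqref{eq:identity} is empty if and only if the other is.
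\end{proof}

\section{Types $B_n$ and $D_n$}\label{sec:classical}

For $\chi\in\Irr(W)$, let $f_\chi>0$ be Lusztig's invariant, the lowest non-zero coefficient of the Schur element of $\chi$. We recall two more general facts on $J$; see \cite[Chap.~19--21]{Lu03}, in particular 20.1, 20.11 and 21.4.

\begin{itemize}
\item[(J5)] The algebra $J$ is semisimple. Its simple modules $E_\chi$ are indexed by $\Irr(W)$, and $\dim t_{d_C}E_\chi=\langle[C],\chi\rangle_W$ for every left cell $C$.
\item[(J6)] The trace $\tau=\sum_\chi f_\chi^{-1}\Tr(\,\cdot\,,E_\chi)$ takes the value $1$ on each $t_{d_C}$ and $0$ on all other $t_w$. It satisfies $\tau(t_xt_y)=\delta_{xy=1}$.
\end{itemize}

The type of $W$ enters only through the following statement.

\begin{itemize}
\item[(F)] If $W$ has type $B_n$ or $D_n$, then $\chi\mapsto f_\chi$ is constant on each $\Irr_\CG(W)$.
\end{itemize}

Indeed, $\Irr_\CG(W)$ is a family in Lusztig's sense \cite[Theorem~5.25]{Lu84}. The symbols of the characters in a family have the same entries, and $f_\chi$ is a power of $2$ determined by the number of entries occurring only once \cite[4.5, 4.6]{Lu84}.

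\begin{prop}\label{prop:one}
Let $C$ be a left cell such that $f_\chi$ has the same value $f$ for all irreducible constituents $\chi$ of $[C]$. Then $m(w,x)=1$ for all $w\in C\cap C^{-1}$ and $x\in C^{-1}$.
\end{prop}

\begin{proof}
Put $d=d_C$, $X=C\cap C^{-1}$, $N=|X|$ and $\mu_\chi=\dim t_dE_\chi$. By (J2) and (J3), the $t_w$ with $w\in X$ form a basis of $t_dJt_d\cong\prod_\chi\End(t_dE_\chi)$. Also $1=\tau(t_d)=f^{-1}\sum_\chi\mu_\chi$. Hence
\[
f=\sum_\chi\mu_\chi\leqslant\sum_\chi\mu_\chi^2=N.
\]

Let $r=\sum_{w\in X}t_w$, and let $M$ be the matrix of left multiplication by $r$ on $J$ in the basis $(t_w)$. Its entries are the integers $M_{y,x}=\tau(rt_xt_{y^{-1}})$. It is symmetric, because $r$ and the trace $\tau$ are invariant under $\flat$. So its eigenvalues, which are those of $r$ on the modules $E_\chi$, are real. Since $r\in t_dJt_d$ acts as zero on $E_\chi$ when $\mu_\chi=0$, every eigenvalue $\lambda$ satisfies
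\[
\lambda^2\leqslant\sum_\chi\Tr(r^2,E_\chi)=f\,\tau(r^2)=fN\leqslant N^2.
\]
Evaluating the quadratic form of $M$ on the characteristic vector of $C^{-1}$, we obtain
\[
\sum_{x,y\in C^{-1}}M_{y,x}\leqslant N\,|C|.
\]
By (J2), a product $t_wt_x$ with $w\in X$ involves only elements $t_y$ with $y\in C^{-1}$. So the left hand side is the sum of the $m(w,x)$ over $(w,x)\in X\times C^{-1}$. This sum has $N\,|C|$ terms, each at least $1$ by Lemma~\ref{lem:nonzero}. They must all be equal to $1$.
\end{proof}

In classical types, the conclusion can also be deduced from Lusztig's description of $t_dJt_d$ as the group algebra of an elementary abelian $2$-group \cite[\S3]{Lu87}, which the argument above avoids. For earlier uses of Perron--Frobenius arguments in the theory of cells, see \cite{KM} and \cite{Lu18}.

\begin{coro}\label{coro:c}
Let $\CG$ be a two-sided cell such that $f_\chi$ is constant on $\Irr_\CG(W)$, and let $\CC$ be a conjugacy class of involutions. Then $|\CC\cap C|=|\CC\cap C'|$ for all left cells $C,C'\subseteq\CG$. In particular, by {\rm(F)}, part {\rm(c)} of the Theorem holds.
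\end{coro}

\begin{proof}
We may assume that $C$ and $C'$ are adjacent. An involution in $C$ lies in $C\cap C^{-1}$, and likewise for $C'$. By Proposition~\ref{prop:one}, applied to $C$ and to $C'$, every term in \eqref{eq:identity} equals $1$.
\end{proof}

\begin{exemple}
The assumption on $f_\chi$ cannot be dropped. Let $W=\langle s,t\rangle$ have type $G_2$, and let $C$ and $C'$ be the left cells of $s$ and $t$. They lie in one two-sided cell, on whose family $f_\chi$ takes the values $6,2,3,3$. For the class $\CC$ of $s$, we have $\CC\cap C=\{s,ststs\}$ and $\CC\cap C'=\{tst\}$. With $x=st$, the identity \eqref{eq:identity} reads $1+1=2$.
\end{exemple}

\end{document}
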